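\documentclass[prd,aps,amsfonts,eqsecnum,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Passive duals of nonplanar superconducting circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchanging fluxes and charges maps a planar circuit of inductors and capacitors to another such circuit. Osborne and Lucas asked whether a nonplanar circuit also has a dual, once auxiliary elements are added and integrated out. We answer this question for passive elements, meaning those with convex energies. Every weakly nonlinear circuit, planar or not, has an exact passive dual without transformers or gyrators. Hence every passive circuit has a dual near any operating point. Globally, there is an obstruction: when the capacitors form a spanning tree, a dual exists for all choices of passive elements if and only if the graph is planar. This holds however many auxiliary passive elements, Josephson junctions and phase slips are allowed. We also give an explicit Josephson circuit on $K_8$ that has a passive dual when its junctions are weak, and none when they are strong.
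\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A superconducting circuit is a Hamiltonian system whose conjugate variables are fluxes and charges. Exchanging the two turns inductors into capacitors and Josephson junctions into quantum phase slips, without changing the spectrum. This duality transfers what is known about one device to another \cite{UH}, provided that the transformed Hamiltonian belongs to some circuit.

For planar circuits, it always does. Building on symplectic approaches to circuit quantization \cite{symp,PRE}, Osborne and Lucas \cite{OL} found a flux-charge symmetric Lagrangian in which planar duality is a relabeling. They left open whether the relabeled Lagrangian of a nonplanar circuit can always be obtained from a larger circuit, by integrating out capacitive loops and inductive cuts. Later extensions of duality to dissipative circuits \cite{stoch} and to circuits with gyrators \cite{gyr} also assume planarity.

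Classical network theory gives two partial answers. Bloch \cite{Bloch} constructed duals of nonplanar networks, but used ideal transformers. Whitney's theorem \cite{Whitney} excludes a dual with one edge for each original edge, but says nothing about auxiliary elements or changes of coordinates. These freedoms matter \cite{SH}. For example, some linear multiports have no transformerless dual at their prescribed ports (see \cite{Weinberg} for background), yet every closed linear circuit decouples into oscillators and so has a dual. Nonlinear auxiliary nodes are harder to control \cite{Kron}, because they cannot be replaced by any bounded number of elements \cite{Chen}.

This paper answers the question of \cite{OL} for passive elements. We construct exact duals of all weakly nonlinear circuits (Theorem \ref{thm:weak}). We then show that a passive dual need not exist at strong nonlinearity, where Whitney's criterion survives the addition of arbitrarily many auxiliary elements (Theorem \ref{thm:nogo}). Both behaviors occur in a single family of circuits made of standard elements (Theorem \ref{thm:k8}).

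\section{Classical theory of circuits}

\subsection{The reduced Hamiltonian}

A circuit $G$ is a finite connected directed graph with an energy function $E_e$ on each edge. Its edge set $\mathcal E=\mathcal C\cup\mathcal I$ is divided into capacitors and inductors. If $A$ is the incidence matrix, Kirchhoff's laws confine the branch fluxes to $\mathcal K=\mathrm{Im}\,A$ and the branch charges to $\mathcal Z=\mathcal K^\perp$. We call the elements of these spaces \emph{flux vectors} and \emph{charge vectors}. The Lagrangian of \cite{OL} is
\begin{equation}
L=\sum_{e\in\mathcal C}q_e\dot\phi_e-\sum_{e\in\mathcal C}E_e(q_e)-\sum_{e\in\mathcal I}E_e(\phi_e).
\end{equation}
The null vectors of the first term are spanned by vectors supported only on $\mathcal C$ or only on $\mathcal I$ \cite{OL}. Denoting these subspaces by subscripts, the reduced fluxes and charges are the classes
\begin{equation}
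\Phi=[\phi]\in X=\mathcal K/(\mathcal K_{\mathcal C}+\mathcal K_{\mathcal I}),\qquad
Q=[q]\in Y=\mathcal Z/(\mathcal Z_{\mathcal C}+\mathcal Z_{\mathcal I}).
\end{equation}
The spaces $X$ and $Y$ have the same dimension $N$, the number of modes. They are dual under the pairing
\begin{equation}\label{eqn:pair}
\langle Q,\Phi\rangle=\sum_{e\in\mathcal C}q_e\phi_e=-\sum_{e\in\mathcal I}q_e\phi_e .
\end{equation}
Two vectors of the same class can be \emph{spliced}: the capacitive part of one and the inductive part of the other form a third vector of that class.

Integrating out capacitive loops and inductive cuts gives $H=T(Q)+U(\Phi)$, where
\begin{equation}\label{eqn:TU}
T(Q)=\inf_{[q]=Q}\sum_{e\in\mathcal C}E_e(q_e),\qquad
U(\Phi)=\inf_{[\phi]=\Phi}\sum_{e\in\mathcal I}E_e(\phi_e).
\end{equation}
If a constraint has several solutions, (\ref{eqn:TU}) selects the one of lowest energy. We treat all variables as noncompact.

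\subsection{Passive elements}

We call an element \textbf{passive} if $E_e$ is twice continuously differentiable and $\inf E_e''>0$. We refer to $E_e''$ as its stiffness. Examples are linear inductors and capacitors, a nonhysteretic Josephson junction in parallel with an inductor, and a nonhysteretic phase slip in series with a capacitor. Bare junctions and phase slips are not passive in this sense, but their energies are bounded.

In a passive circuit, the constraints have unique solutions \cite{Duffin,Minty}. At the minimum defining $U$, the currents $E_e'(\phi_e)$ are orthogonal to $\mathcal K_{\mathcal I}$, so they form the inductive part of a charge vector $i$. Likewise, the voltages $E_e'(q_e)$ form the capacitive part of a flux vector $v$. By (\ref{eqn:pair}),
\begin{equation}\label{eqn:grad}
\nabla U=-[i],\qquad \nabla T=[v].
\end{equation}
The Hessians of $T$ and $U$ are those of the circuit linearized about these minima. Writing a hat for the Legendre transform, convex duality \cite{Rock} gives
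\begin{equation}\label{eqn:leg}
\hat T(V)=\min_{[v]=V}\sum_{e\in\mathcal C}\hat E_e(v_e),\qquad
\hat U(-J)=\min_{[i]=J}\sum_{e\in\mathcal I}\hat E_e(i_e).
\end{equation}

\section{Circuit duality}

A duality is a canonical transformation of the form $Q'=f(\Phi)$, $\Phi'=g(Q)$. Such a map is canonical only if $Df(\Phi)^{\mathrm T}Dg(Q)=-1$ for all $\Phi$ and $Q$, so both Jacobians are constant. Translations can be absorbed into the arguments of the element energies. The following definition is therefore general.

\begin{defn}[Dual circuit]
A circuit $G'$ is a \textbf{dual} of $G$ if there is an invertible linear map $S:X\to Y'$ such that, up to additive constants,
\begin{equation}\label{eqn:dual}
T'(S\Phi)=U(\Phi),\qquad U'(\Phi')=T(-S^{\mathrm T}\Phi').
\end{equation}
\end{defn}

The graph and the elements of $G'$ need not resemble those of $G$. The two quantum Hamiltonians are related by a Fourier transform and a linear change of variables, so they have the same spectrum.

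Some restriction on the elements of $G'$ is needed, since negative inductances can imitate Bloch's transformers (compare \cite{Schroder}). To see this, give each edge $e$ of $G$ a node with flux $\phi_e$, and join it to ground by the dual element. Add a node with flux $\lambda_v$ for each vertex of $G$ but one. Any quadratic form in the node fluxes is the energy of linear inductors of suitable signs, so we may add the energy $\sum\phi_eA_{ev}\lambda_v$. Current conservation then puts the fluxes of the dual elements in $\mathcal Z$ and their currents in $\mathcal K$, which exchanges the two Kirchhoff laws. However, this energy is unbounded below. We therefore ask for passive duals.

\subsection{Weakly nonlinear circuits}

\begin{thm}\label{thm:weak}
Fix any circuit graph and numbers $k_e>0$. There is an $\epsilon>0$ such that every choice of passive elements with
\begin{equation}\label{eqn:weak}
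(1+\epsilon)^{-1}\le E_e''/k_e\le 1+\epsilon
\end{equation}
has a passive dual. The dual has $O(|\mathcal E|^2)$ elements, of which at most $|\mathcal E|$ are nonlinear.
\end{thm}

\begin{proof}
We build an inductive network and a capacitive network that share only the terminals $0,1,\dots,N$, with terminal $0$ grounded. The terminal fluxes $x$ are then coordinates on $X'$. Choosing $S$ amounts to choosing coordinates $x$ on $Y$. By (\ref{eqn:leg}) and (\ref{eqn:dual}), we need
\begin{equation}
U'(x)=\min_{[q]=x}\sum_{e\in\mathcal C}E_e(q_e),\qquad
\hat T'(x)=\min_{[i]=x}\sum_{e\in\mathcal I}\hat E_e(i_e).
\end{equation}
Both right-hand sides have the form $\min_z\sum_e\Theta_e(w_e(x,z))$, where the $w_e$ are linear forms and $z$ parametrizes homogeneous loops. After replacing $k_e$ by $1/k_e$ for $e\in\mathcal I$, we have $|\Theta_e''/k_e-1|\le\epsilon$. It suffices to realize each sum by a network in which $x$ and $z$ are node variables. In the capacitive network, the edge functions are the Legendre transforms of the energies.

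We first choose coordinates. Completing the square writes the positive definite form $\sum k_ew_e^2$ as a form in $x$ plus $|z|^2$. Choose $x$ to diagonalize the forms of both networks at once, so that each reads $\sum_id_ix_i^2+|z|^2$ with $d_i>0$. Now substitute
\begin{equation}
x_i\to x_i-\eta\sum_kx_k,\qquad z_h\to z_h-\eta\Big(\sum_kx_k+\sum_kz_k\Big).
\end{equation}
This changes $x$ in the same way for both networks. To first order in $\eta$, the off-diagonal matrix entries are $-\eta(d_i+d_k)$, $-\eta$ and $-2\eta$. For a small fixed $\eta>0$, they are all negative and the row sums remain positive. Writing $y=(x,z)$ and $y_0=0$, we obtain
\begin{equation}\label{eqn:lap}
\sum_ek_ew_e(y)^2=\sum_{u<v}c_{uv}(y_u-y_v)^2,\qquad c=\min c_{uv}>0.
\end{equation}

Next we realize the nonlinearity. Since $y_0=0$, each nonzero $w_e$ can be written as $s_e(p\cdot y-r\cdot y)$, where $s_e>0$ and $p,r$ are probability vectors with disjoint supports. Define
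\begin{equation}
\psi(t)=\Theta_e(s_et)-\tfrac12(1-2\epsilon)k_es_e^2t^2,\qquad \gamma=8\epsilon k_es_e^2,
\end{equation}
so that $\gamma/8\le\psi''\le3\gamma/8$. Define $h$ by $\hat h(J)=\hat\psi(J)-J^2/\gamma$. Then $2/(3\gamma)\le\hat h''\le6/\gamma$, so both $h$ and $\hat h$ are passive.

Add two nodes $\alpha$ and $\alpha'$, joined by an element $h$. Connect them to the nodes $u$ by linear elements of stiffness $\gamma p_u$ and $\gamma r_u$ respectively, omitting those of zero stiffness. The star--mesh identity reads
\begin{equation}
\sum_up_u(\alpha-y_u)^2=(\alpha-p\cdot y)^2+\sum_{u<v}p_up_v(y_u-y_v)^2 .
\end{equation}
Legendre transforms add for elements in series. Minimizing over $\alpha$ and $\alpha'$ therefore leaves
\begin{equation}\label{eqn:gadget}
\psi(p\cdot y-r\cdot y)+\frac\gamma2\sum_{u<v}(p_up_v+r_ur_v)(y_u-y_v)^2 .
\end{equation}
Do this for every $e$. Finally, join each pair $u,v$ by a linear element of stiffness
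\begin{equation}
(1-2\epsilon)c_{uv}-\sum_e\gamma_e(p^e_up^e_v+r^e_ur^e_v)\ \ge\ (1-2\epsilon)c-2\epsilon\sum_ek_es_e^2 .
\end{equation}
By (\ref{eqn:lap}) and (\ref{eqn:gadget}), the total is $\sum_e\Theta_e(w_e(y))$ up to a constant. All elements are passive if $2\epsilon<c/(c+\sum_ek_es_e^2)$ for both networks.
\end{proof}

\begin{cor}\label{cor:local}
For every passive circuit and every point of its phase space, some passive circuit satisfies (\ref{eqn:dual}) in a neighborhood of that point.
\end{cor}
\begin{proof}
Let $k_e$ be the stiffness of $e$ at its operating value. Modify $E_e$ outside a small interval about this value so that (\ref{eqn:weak}) holds. The minimizers in (\ref{eqn:TU}) are continuous, and local minima are global by convexity. Thus $H$ is unchanged near the given point.
\end{proof}

\subsection{Strongly nonlinear circuits}

These local duals need not fit together. To state the obstruction, we must discount nonplanarity that the constraints can hide. For instance, a nonplanar two-terminal network of capacitors acts as a single capacitor.

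\begin{defn}[Skeleton]
Choose a spanning tree of $G$ with as many capacitors as possible. Contract the inductors in the tree and delete the capacitors outside it. The resulting graph is a \textbf{skeleton} of $G$.
\end{defn}

\begin{thm}\label{thm:nogo}
Suppose that some skeleton of $G$ is nonplanar. Then smooth passive elements can be placed on $G$ so that it has no dual in which every element is passive or has bounded energy. This remains true if (\ref{eqn:dual}) is required only up to a bounded error.
\end{thm}

The proof occupies the appendices. We choose elements that take turns dominating the response as the scale of the signal changes. The internal variables of a passive circuit are Lipschitz functions of its reduced variables, so near a typical point they are described by one linear map on many scales. This forces a dual to reserve separate edges for separate elements (Appendix \ref{app:passive}). An element might still be shared among several edges of the dual. We show that such sharing can always be undone (Appendices \ref{app:graph} and \ref{app:duality}), after which Whitney's theorem applies.

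\begin{cor}\label{cor:whitney}
Suppose that the capacitors of $G$ form a spanning tree, or that every edge belongs to a parallel pair of an inductor and a capacitor. Then $G$ has a passive dual for every choice of passive elements if and only if $G$ is planar. In particular, a connected graph is planar if and only if every passive circuit on it has a passive dual.
\end{cor}
\begin{proof}
The planar dual of \cite{OL} has the same energy functions as $G$, so it is passive. Conversely, in both cases a skeleton differs from $G$ at most by parallel edges. For the last claim, place capacitors on a spanning tree and inductors elsewhere.
\end{proof}

\section{Examples}

\subsection{Grounded arrays and a circuit on $K_5$}

Take a network of inductors and join each node to ground by a capacitor. The capacitors form a spanning tree. The circuit is planar exactly when the inductor graph is outerplanar, meaning that it can be drawn with all nodes on one face. By Corollary \ref{cor:whitney}, even a $3\times3$ square array can fail to have a passive dual.

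If the inductor graph is $K_4$, we obtain a three-mode circuit on $K_5$. It was suggested in \cite{OL} that a circuit on $K_5$ can always be replaced by a planar one. For linear elements, a star--mesh transformation at the ground node does so here. For the elements of Theorem \ref{thm:nogo}, no planar passive circuit has the same $T$ and $U$ in any linear coordinates, since its planar dual would be a dual of $G$.

\subsection{A Josephson circuit on $K_8$}

The elements used in Theorem \ref{thm:nogo} have unbounded stiffness. A separate argument gives an obstruction with standard elements. Join each pair of eight nodes by an inductor and a capacitor in parallel, with energies
\begin{equation}\label{eqn:k8}
E^L(\phi)=\tfrac12\phi^2-\beta\cos\phi,\qquad E^C(q)=\tfrac12q^2-\beta'\cos q,\qquad 0<\beta,\beta'<1 .
\end{equation}
These describe an inductively shunted junction and a phase slip in series with a capacitor. We have dropped units and positive prefactors, which play no role.

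\begin{thm}\label{thm:k8}
The circuit (\ref{eqn:k8}) has a passive dual if $\beta$ and $\beta'$ are sufficiently small. If $\beta>49/50$, it has no passive dual for any $\beta'\in(0,1)$.
\end{thm}

\begin{proof}
The first claim is Theorem \ref{thm:weak}. For the second, let $G'$ be a passive dual. We determine its structure and then bound $\beta$.

Here $X$ is $\mathbb R^8$ modulo constants. The Hessian of $U$ is the Laplacian of $K_8$ with weights $1+\beta\cos(\Phi_i-\Phi_k)$. These 28 functions are linearly independent, as one sees by applying $\partial_i\partial_k$. Hence the Hessians of $U$ span all quadratic forms on $X$. The same holds for $\hat T$, because $(\hat E^C)''$ is smooth, bounded and nonconstant. By (\ref{eqn:dual}), the Hessians of $T'$ span all quadratic forms on $Y'$, and so do those of $\hat U'$.

\emph{Structure of the dual.} Form a bipartite multigraph $\Gamma$ whose vertices are the connected components of the capacitive and inductive subgraphs of $G'$, including isolated nodes. Each node of $G'$ gives an edge of $\Gamma$ between the two components containing it. Recording the charge passed from inductors to capacitors at each node identifies $Y'$ with the cycle space of $\Gamma$. Thus $\Gamma$ is connected and has cycle rank seven.

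The function $T'$ is a sum over capacitive vertices, with each term depending only on the edges at that vertex. Two cycles with no common capacitive vertex would be orthogonal for every Hessian of $T'$, and hence for every symmetric form. This is impossible. The same argument applies to $\hat U'$, by (\ref{eqn:leg}). So any two cycles of $\Gamma$ share a vertex of each type.

A multigraph with $n$ vertices and at least $n+4$ edges has two edge-disjoint cycles \cite{EP}. Choose such a pair in $\Gamma$ of least total length. Suppose they share three vertices. Take an arc of the first cycle between consecutive shared vertices, and close it by the arc of the second that avoids a third shared vertex. The remaining edges form an even subgraph with a vertex of degree four, so they properly contain a cycle. This contradicts minimality. The pair therefore consists of four internally disjoint paths, or strands, from a capacitive vertex $v_C$ to an inductive vertex $v_I$.

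Extend these to a maximal family $\Gamma_0$ of internally disjoint strands. A cycle not contained in $\Gamma_0$ meets it at least twice, and so contains a path outside $\Gamma_0$ with distinct ends on $\Gamma_0$. By maximality, this path misses one of $v_C,v_I$, say $v_C$. Close it to a cycle within $\Gamma_0-v_C$, using at most two strands. This cycle meets the cycle formed by two other strands at most in $v_I$, which is impossible. Thus $\Gamma_0$ contains every cycle, and it has eight strands.

Let $w_1,\dots,w_8$ be the strand charges, which sum to zero. A Hessian of $T'$ is the energy of the linearized component $v_C$ with these charges injected, plus terms $\rho_aw_a^2$ with $\rho_a\ge0$ from capacitors along the strands. This is the energy of a connected linear network with eight terminals. Its inverse is the terminal capacitance matrix, whose off-diagonal entries are nonpositive by star--mesh reduction. Pull the functionals $w_a$ back by $S$ and normalize them. We obtain unit vectors $u_1,\dots,u_8\in\mathbb R^8$, each with entries summing to zero, such that
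\begin{equation}\label{eqn:obtuse}
u_a\cdot P^{-1}u_b\le0\qquad(a\ne b)
\end{equation}
for every Hessian $P$ of $U$. The inverse is taken on zero-sum vectors.

\emph{Bound on $\beta$.} At $\Phi=0$, (\ref{eqn:obtuse}) gives $u_a\cdot u_b\le0$. Next take $\Phi=\pi\sigma/2$, where $\sigma\in\{\pm1\}^8$ sums to zero, and put $\kappa=(1+\beta)/(1-\beta)$. The matrix $P/(1-\beta)$ has eigenvalue $8$ on $\sigma$, and $4\kappa+4$ on the zero-sum vectors orthogonal to $\sigma$. Hence $P^{-1}$ is a positive multiple of $1+(\kappa-1)\sigma\sigma^{\mathrm T}/16$. With $x_a=\sigma\cdot u_a$, it follows that
\begin{equation}
\frac{\kappa-1}{16}\max(x_ax_b,0)\le-u_a\cdot u_b\qquad(a\neq b).
\end{equation}
Sum over $a\ne b$ and use $\sum_{a,b}\max(x_ax_b,0)\ge\frac12(\sum_a|x_a|)^2$ to find
\begin{equation}\label{eqn:sum}
\frac{\kappa-1}{16}\Big[\frac12\Big(\sum_a|x_a|\Big)^2-\sum_ax_a^2\Big]\le8-\Big|\sum_au_a\Big|^2\le8 .
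\end{equation}

Now average over $\sigma$. Since $\mathbb E\,\sigma_i\sigma_k=-1/7$ for $i\ne k$, we have $\mathbb E\,x_a^2=8/7$. We can generate $\sigma$ by choosing a random perfect matching and giving opposite signs to each pair independently. Given the matching, $x_a$ is a sum of independent signs with variance $\nu=\sum_{\text{pairs}}(u_{ai}-u_{ak})^2\le2$. The sharp Khintchine inequality \cite{Szarek} says that the mean absolute value of such a sum is at least $\sqrt{\nu/2}$, which is at least $\nu/2$. Thus $\mathbb E|x_a|\ge4/7$. By Jensen's inequality, the bracket in (\ref{eqn:sum}) has mean at least $\frac12(32/7)^2-64/7=64/49$. Therefore $\kappa\le99$, which is $\beta\le49/50$.
\end{proof}

\section{Conclusions}

Whether a nonplanar circuit has a passive dual depends on its nonlinearity as well as its graph. Auxiliary elements always suffice at weak nonlinearity and near any operating point. For circuits whose capacitors form a spanning tree, they suffice for all passive elements exactly when the graph is planar.

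We have not classified the nonplanar circuits whose skeletons are all planar, and we do not claim that the thresholds in Theorems \ref{thm:weak} and \ref{thm:k8} are sharp. Our obstructions concern auxiliary variables that are removed by constraints, as in \cite{OL}. They leave open approximate low-energy duals with additional dynamical modes.

\appendix

\section{Graph theory}\label{app:graph}

A \emph{bond} is a minimal nonempty edge cut. We regard oriented cycles and bonds as vectors with entries $0,\pm1$, and use three standard facts \cite{RockNet,Oxley}.
\begin{enumerate}
\item Every charge (flux) vector is a positive combination of cycles (bonds) that \emph{conform} to it. This means that their nonzero entries have the same signs as the corresponding entries of the vector.
\item For any two edges of a cycle (bond), some cut (cycle) meets it in exactly those two edges.
\item A graph is planar if and only if its cut space over $\mathbb Z_2$ is the cycle space of another graph on the same edges \cite{Whitney}.
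\end{enumerate}

\begin{defn}[Graphic matrix]
A matrix $F$ with entries $0,\pm1$ is \textbf{graphic} if its columns can be identified with the edges of a forest so that the support of each nonzero row is a path. It is \textbf{critical} if it is not graphic, but all its proper submatrices are.
\end{defn}

\begin{defn}[Separation]
A \textbf{separation} of $F$ divides its rows and columns into two groups, each with at least two members in total, so that
\begin{equation}
F=\begin{pmatrix}F_1&D\\0&F_2\end{pmatrix}
\end{equation}
and all nonzero rows of $D$ have the same support.
\end{defn}

The next observation is the usual 2-sum construction \cite{Oxley}.

\begin{obs}\label{obs:crit}
A critical matrix has no zero row or column, no two rows or two columns with equal support, and no separation.
\end{obs}
\begin{proof}
Zero and repeated rows impose no new condition. A zero column is an isolated edge, and a repeated column subdivides an edge. For a separation with $D=0$, take the union of forests for $F_1$ and $F_2$. Otherwise, take a forest for $F_1$ extended by one nonzero column of $D$, and a forest for $F_2$ extended by one nonzero row of $D$. Delete the extra edge from the first forest, and identify its ends with the ends of the extra path in the second. This shows that $F$ is graphic.
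\end{proof}

\begin{defn}[Polygon system]
Let $F$ have $n$ columns, and let $\mathbf e_j$ be the standard basis of $\mathbb R^n$. A \textbf{polygon system} consists of a segment $[o_j,o_j+\mathbf e_j]\subset\mathbb R^n$ for each column $j$ and a closed polygon for each row $F_e$. The polygon traverses segment $j$ once, in the direction $F_{ej}$, for each $j$ with $F_{ej}\ne0$. Its other sides, called \textbf{gaps}, have displacements $-\lambda F_e$ with $\lambda>0$.
\end{defn}

\begin{thm}\label{thm:polygon}
A critical matrix has no polygon system.
\end{thm}

\begin{proof}
Suppose it has one. Regard the segments as the edges of a graph on their endpoints. This graph is a forest, since the $\mathbf e_j$ are independent. Removing the gaps cuts each polygon into paths in the forest, which we call \emph{pieces}.

The values of $\lambda$ around a polygon sum to one. Corners of distinct pieces of row $e$ therefore differ by an integer vector plus $cF_e$, where $0<c<1$. Vertices of a single tree differ by integer vectors, so distinct pieces of a row lie in distinct trees. If every row had one piece, $F$ would be graphic. Hence some rows have several pieces, and we call these rows \emph{divided}.

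Let $\mathcal H$ be the simple bipartite graph on the trees and the divided rows, with one edge for each piece. Label this edge by the set of columns in the piece. Following a cycle of $\mathcal H$ through rows $e_1,\dots,e_k$ gives
\begin{equation}\label{eqn:frac}
\sum_ic_iF_{e_i}\in\mathbb Z^n,\qquad 0<c_i<1 .
\end{equation}
So no column lies in the support of exactly one of these rows. For $k=2$ the two rows would have equal support, so $\mathcal H$ has no four-cycle. We claim that, on every cycle of $\mathcal H$,
\begin{enumerate}
\item[(a)] each row has exactly two pieces;
\item[(b)] the two cycle edges at each tree have the same label.
\end{enumerate}

A \emph{shortcut} of a cycle is a path between two of its vertices that is otherwise disjoint from it and is shorter than both arcs. First consider a cycle without a shortcut. A tree off the cycle cannot be adjacent to two rows on it, since that would give a shortcut or a four-cycle. By (\ref{eqn:frac}), it cannot be adjacent to exactly one. The cycle also has no chords, so (a) follows. Each tree on the cycle meets only two of its rows, so (\ref{eqn:frac}) gives (b).

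A cycle with a shortcut is the sum modulo two of two shorter cycles. Property (a) is inherited from them. Property (b) says that each label occurs an even number of times, and so is inherited as well. The claim follows by induction on length.

Now take a piece of a divided row, with label $P$ in a tree $R$. Let $\mathcal X$ be the union of the components of $\mathcal H-R$ that are joined to $R$ by an edge labeled $P$. By (b), every edge from $\mathcal X$ to $R$ has this label. Form a first group from the rows of $\mathcal X$, the columns in its trees, and the undivided rows in those trees. Put everything else in a second group. Rows of the second group vanish on columns of the first. On columns of the second group, each row of the first has support $P$ or is zero.

The first group has at least two members, and $F$ has no separation. The second group must therefore be a single column. Thus $R$ is one segment and carries no undivided row. Every other tree lies in $\mathcal X$ and meets a divided row, so the same conclusion applies to it. Hence every row is divided, and its pieces are its individual nonzero entries.

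Suppose a row $e$ has at least three pieces. By (a), they lie in distinct components of $\mathcal H-e$. Taking two of these components as the second group gives a separation, in which $e$ is the only nonzero row of $D$. So every row has exactly two nonzero entries. Any two edges of a star form a path, and therefore $F$ is graphic. This is a contradiction.
\end{proof}

\section{Formal properties of passive circuits}\label{app:passive}

In this appendix we fix a circuit graph and let its elements vary. We identify linear functionals on $X$ with elements of $Y$, and conversely.

\begin{defn}[Aligned family]
A family $a_e\in Y$ is \textbf{aligned} if there are
\begin{enumerate}
\item a linear map $\ell:X\to\mathbb R^{\mathcal I}$ such that $\ell(\Phi)$ is the inductive part of a flux vector of class $\Phi$;
\item charge vectors $z^e$ of class $a_e$ such that $-z^e_f\ell_f$ is a nonnegative multiple of $a_e$ for every $f\in\mathcal I$.
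\end{enumerate}
A family $b_j\in X$ is \textbf{aligned} if there are
\begin{enumerate}
\item a linear map $m:Y\to\mathbb R^{\mathcal C}$ such that $m(Q)$ is the capacitive part of a charge vector of class $Q$;
\item flux vectors $d^j$ of class $b_j$ such that $d^j_fm_f$ is a nonnegative multiple of $b_j$ for every $f\in\mathcal C$.
\end{enumerate}
\end{defn}

By (\ref{eqn:pair}), these maps compute the class of any charge vector $z$ or flux vector $d$:
\begin{equation}\label{eqn:class}
[z]=-\sum_{f\in\mathcal I}z_f\ell_f,\qquad [d]=\sum_{f\in\mathcal C}d_fm_f .
\end{equation}

\begin{defn}[Staircase energies]
Let $s_k=2^{-k^2}$ for $k\ge1$. A family of $\nu$ \textbf{staircase energies} consists of the convex functions
\begin{equation}\label{eqn:stair}
g_e(x)=\int_0^x\mathrm dt\sum_{k\equiv e\ (\mathrm{mod}\ \nu)}s_k^2\lfloor t/s_k\rfloor,\qquad e=1,\dots,\nu .
\end{equation}
\end{defn}

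The device of placing different behavior on widely separated scales is familiar from the theory of tangent measures \cite{ONeil}.

\begin{thm}\label{thm:aligned}
Suppose that $W(\Phi)=\sum_eg_e(\langle a_e,\Phi\rangle)$ is a pointwise limit of reduced inductive energies $U_n$ of passive elements on the given graph. Then the family $a_e$ is aligned. Likewise, if $\sum_jg_j(\langle Q,b_j\rangle)$ is a pointwise limit of passive reduced capacitive energies, then the family $b_j$ is aligned.
\end{thm}

\begin{proof}
We prove the first statement. The second follows by exchanging fluxes with charges and cycles with bonds, and using the other sign in (\ref{eqn:pair}).

We begin with a version of the no-gain property of monotone networks \cite{Minty,Wolaver}. Let $\phi^n(\Phi)\in\mathbb R^{\mathcal I}$ be the minimizer defining $U_n$. Between two operating points, the changes $\Delta\phi^n_f$ and $\Delta i_f$ have the same sign on every inductor. If $\Delta\phi^n_f\ne0$, then $f$ lies on a cycle $c$ conforming to $\Delta i$, and
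\begin{equation}
|\Delta\phi^n_f|\le\sum_{f'\in\mathcal I}c_{f'}\Delta\phi^n_{f'}=-\langle[c],\Delta\Phi\rangle .
\end{equation}
There are finitely many cycles, so the maps $\phi^n$ are uniformly Lipschitz. Along a subsequence, $\phi^n-\phi^n(0)$ converges locally uniformly to a Lipschitz map $\phi$. Each $\phi(\Phi)$ is the inductive part of a flux vector of class $\Phi$.

For $y\in\mathbb R^{\mathcal I}$, define the closed polyhedral cone
\begin{equation}
\mathcal N(y)=\{-[z]:\ z\in\mathcal Z,\ z_fy_f\ge0\text{ for all }f\in\mathcal I\}.
\end{equation}
It is unchanged by positive rescaling of $y$, and $\mathcal N(y')\subset\mathcal N(y)$ for all $y'$ close enough to $y$. By (\ref{eqn:grad}), $\Delta\nabla U_n\in\mathcal N(\Delta\phi^n)$. The gradients of pointwise convergent convex functions converge wherever the limit is differentiable (Theorem 24.5 of \cite{Rock}). Therefore
\begin{equation}\label{eqn:cone}
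\nabla W(\Phi_1)-\nabla W(\Phi_0)\in\mathcal N\big(\phi(\Phi_1)-\phi(\Phi_0)\big)
\end{equation}
whenever both gradients exist.

Put $r_k=2^ks_k$, so that $r_k/s_{k-1}=2^{1-k}$. By Rademacher's theorem and the Borel--Cantelli lemma, almost every $\Phi_0$ has the following two properties. Both $\phi$ and $W$ are differentiable at $\Phi_0$. Also, for every nonzero $a_e$ and all large $k$, the distance from $\langle a_e,\Phi_0\rangle$ to $s_{k-1}\mathbb Z$ exceeds $kr_k$. Fix such a point, and let $\ell$ be the derivative of $\phi$ there. It satisfies the first condition for alignment.

Fix $e$. If $a_e=0$, take $z^e=0$. Otherwise, choose $\Phi_*$ with $\langle a_e,\Phi_*\rangle=0$ such that $\ell_f(\Phi_*)\ne0$ whenever $\ell_f$ is not a multiple of $a_e$. Choose $\Phi$ with $\langle a_e,\Phi\rangle>0$, close enough to $\Phi_*$ that these nonzero signs persist. We may assume that $W$ is differentiable at every point $\Phi_0+r_k\Phi$.

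Move from $\Phi_0$ to $\Phi_0+r_k\Phi$, with $k\equiv e$ large. The terms of (\ref{eqn:stair}) with index below $k$ jump only on $s_{k-1}\mathbb Z$, so they do not change. Term $k$ changes by $s_kr_k\langle a_e,\Phi\rangle+O(s_k^2)$. The later terms change by $O(s_{k+1}r_k)$ in total. Hence
\begin{equation}
\frac{\nabla W(\Phi_0+r_k\Phi)-\nabla W(\Phi_0)}{s_kr_k}\to\langle a_e,\Phi\rangle\,a_e,\qquad
\frac{\phi(\Phi_0+r_k\Phi)-\phi(\Phi_0)}{r_k}\to\ell(\Phi).
\end{equation}
By (\ref{eqn:cone}), $a_e\in\mathcal N(\ell(\Phi))$. So there is a charge vector $z^e$ of class $a_e$ with $z^e_f\ell_f(\Phi)\le0$ for all $f\in\mathcal I$.

Each $z^e_f\ell_f(\Phi_*)$ is then nonpositive, and their sum is $-\langle a_e,\Phi_*\rangle=0$. Thus $z_f^e=0$ unless $\ell_f$ is a multiple of $a_e$. In that case, evaluating at $\Phi$ shows that $-z_f^e\ell_f$ is a nonnegative multiple of $a_e$.
\end{proof}

\section{Obstruction to circuit duality}\label{app:duality}

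\begin{thm}\label{thm:graphic}
Let $a_e\in Y$ and $b_j\in X$ be aligned families on a circuit graph. If the matrix $F_{ej}=\langle a_e,b_j\rangle$ has entries $0,\pm1$, then it is graphic.
\end{thm}

\begin{proof}
Suppose not. Subfamilies of aligned families are aligned, so we may assume that $F$ is critical. We construct a polygon system, contradicting Theorem \ref{thm:polygon}.

\emph{Step 1: cycles and bonds.} By splicing, assume that $z^e$ has capacitive part $m(a_e)$ and that $d^j$ has inductive part $\ell(b_j)$. Contract the inductors with $\ell_f=0$ and delete the capacitors with $m_f=0$. The vectors $z^e$ and $d^j$ descend to the smaller graph. Its charge vectors lift with zero charge on deleted edges, and its flux vectors lift with zero flux on contracted edges. They therefore have classes, which still obey (\ref{eqn:pair}) and (\ref{eqn:class}). We work on this graph from now on.

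Some cycle $c^e$ conforming to $z^e$ has nonzero class. By (\ref{eqn:class}), this class is a positive multiple of $a_e$. Similarly, some bond conforming to $d^j$ has as its class a positive multiple of $b_j$. Write this bond as $A\chi^j$, where $\chi^j$ takes values $0$ and $1$, and let $D_j$ be its set of capacitors. Rescale $a_e$ and $b_j$ to equal these classes. Then
\begin{equation}\label{eqn:weights}
-c^e_f\ell_f=\lambda_fa_e\quad(f\in c^e\cap\mathcal I),\qquad (A\chi^j)_fm_f=\mu_fb_j\quad(f\in D_j),
\end{equation}
where the weights are positive and sum to one on each cycle or bond. The sets $D_j$ are disjoint, because no two columns of $F$ are proportional.

A cycle of nonzero class contains both an inductor and a capacitor. A cut meeting $c^e$ in just two such edges pairs with $a_e$ to $\pm1$. Consequently, if $sa_e$ is the class of an integer charge vector, then $s$ is an integer. The same argument applies to $b_j$ and integer flux vectors.

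\emph{Step 2: single crossings.} Let $K$ be a component of the capacitive subgraph, with indicator function $1_K$. The cut $A(\chi^j1_K)$ has class $sb_j$, where $s$ is the total weight of $D_j$ in $K$. So $s$ is $0$ or $1$, and $D_j$ lies in a single capacitive component.

On capacitors, $c^e$ conforms to $m(a_e)$. By (\ref{eqn:pair}) and (\ref{eqn:weights}), it meets $D_j$ if and only if $F_{ej}\ne0$. It crosses each such edge in the direction $F_{ej}$, relative to the orientation of the bond.

Suppose that $c^e$ contains two edges of $D_j$. Each of the two arcs between them must cross the bond in the opposite direction, and so must contain an inductor. Close one arc by a capacitive path. The resulting integer charge vector has class $sa_e$ with $0<s<1$, which is impossible. So $c^e$ meets $D_j$ at most once. In particular, $\langle a_e,b_j\rangle=F_{ej}$ still holds after the rescaling.

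\emph{Step 3: each $D_j$ lies on one side of every other bond.} For $j\ne k$, the cut $A(\chi^j\chi^k)$ has class $sb_j+s'b_k$. Here $s$ is the total weight of the edges of $D_j$ on which $\chi^k=1$, and $s'$ is defined symmetrically. Pairing with $c^e$ shows that $sF_{ej}+s'F_{ek}$ is an integer for all $e$. The two columns are nonzero and have different supports, so both $s$ and $s'$ are integers. Hence $\chi^k$ is constant on the endpoints of $D_j$.

\emph{Step 4: polygons.} Splice the capacitive part of $A\chi^j$ with $\ell(b_j)$, and write the result as $Ap^j$. Then $p^j-\chi^j$ is constant on each capacitive component. Map each node $v$ to the point $(p^j(v))_j\in\mathbb R^n$.

By Steps 2 and 3, all edges of $D_j$ map to the same segment $[o_j,o_j+\mathbf e_j]$. Capacitors in no $D_j$ map to points. By (\ref{eqn:weights}), an inductor $f$ traversed by $c^e$ has displacement $-\lambda_fF_e$. The images of the cycles $c^e$ therefore form a polygon system.
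\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Fix a spanning tree that gives a nonplanar skeleton. Let $e$ range over the capacitors in the tree, with fundamental cuts $\delta_e$. Let $j$ range over the inductors outside it, with fundamental cycles $\zeta_j$. By (\ref{eqn:pair}),
\begin{equation}
F_{ej}=\langle[\zeta_j],[\delta_e]\rangle=(\zeta_j)_e\in\{0,\pm1\}.
\end{equation}
Row $e$ lists the inductors in the fundamental cut of $e$ in the skeleton. If $F$ were graphic, we could close each of its paths by an edge $e$, using a self-loop for a zero row. The cycle space of this graph would be the cut space of the skeleton. By Whitney's theorem, $F$ is therefore not graphic.

We now choose the elements. Assign one family of staircase energies to the edges $e$, and another to the edges $j$. Each such energy $g$ is convex and has its minimum at $g(0)=0$. It is thus a locally uniform limit of smooth convex Lipschitz functions $g^{(n)}$, each vanishing near zero. Give the corresponding edge the energy
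\begin{equation}
E(x)=\tfrac12x^2+\sum_{n\ge1}R_n^3\,g^{(n)}(x/R_n).
\end{equation}
Choose a common sequence $R_n\to\infty$ growing so fast that, on $|x|\le nR_n$, the terms after the $n$th vanish and those before it (including $x^2/2$) total at most $R_n^3/n$. Then $E$ is smooth, $E''\ge1$, and $E(R_nx)/R_n^3\to g(x)$ locally uniformly. Give all remaining edges the energy $x^2/2+x^4$.

By the choice of tree, each capacitor outside it closes a capacitive loop, and each inductor in it defines an inductive cut. The charges and fluxes of these remaining edges can therefore be set to zero within any class. This bounds $T(R_nQ)/R_n^3$ and $U(R_n\Phi)/R_n^3$ from above. After rescaling, the remaining edges cost at least $R_nx^4$, and all energies are nonnegative. Their variables thus tend to zero at the minimum, and we obtain
\begin{equation}\label{eqn:limits}
\frac{T(R_nQ)}{R_n^3}\to\sum_eg_e(\langle Q,[\delta_e]\rangle),\qquad
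\frac{U(R_n\Phi)}{R_n^3}\to\sum_jg_j(-\langle[\zeta_j],\Phi\rangle).
\end{equation}

Suppose that $G'$ satisfies (\ref{eqn:dual}) up to a bounded error, and that each of its elements is passive or has bounded energy. Replace every bounded energy by $\eta x^2$, which makes $G'$ passive. As $\eta\downarrow0$, its reduced energies decrease to finite convex functions that differ from $T'$ and $U'$ by bounded amounts. By Dini's theorem, the convergence is locally uniform. Choose $\eta_n$ so that the error is at most one on the balls of radius $nR_n$. Then rescale every element of $G'$ by $E(x)\to E(R_nx)/R_n^3$.

By (\ref{eqn:dual}) and (\ref{eqn:limits}), this gives passive elements on one fixed graph whose reduced energies converge to
\begin{equation}
\sum_eg_e(\langle a_e,\Phi'\rangle)\quad\text{and}\quad\sum_jg_j(\langle Q',b_j\rangle),\qquad
a_e=-S[\delta_e],\quad b_j=-(S^{\mathrm T})^{-1}[\zeta_j].
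\end{equation}
Both families are aligned, by Theorem \ref{thm:aligned}. Since $\langle a_e,b_j\rangle=F_{ej}$, Theorem \ref{thm:graphic} shows that $F$ is graphic. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{UH} J. Ulrich and F. Hassler, ``Dual approach to circuit quantization using loop charges,'' Phys. Rev. B \textbf{94}, 094505 (2016).
\bibitem{symp} A. Osborne \emph{et al.}, ``Symplectic geometry and circuit quantization,'' PRX Quantum \textbf{5}, 020309 (2024).
\bibitem{PRE} A. Parra-Rodriguez and I. L. Egusquiza, ``Geometrical description and Faddeev--Jackiw quantization of electrical networks,'' Quantum \textbf{8}, 1466 (2024).
\bibitem{OL} A. Osborne and A. Lucas, ``Flux-charge symmetric theory of superconducting circuits,'' Phys. Rev. B \textbf{109}, 174524 (2024), arXiv:2401.08549.
\bibitem{stoch} A. Osborne and A. Lucas, ``Stochastic theory of nonlinear electrical circuits in thermal equilibrium,'' arXiv:2406.11796.
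\bibitem{gyr} C. Salcedo, S. Cocquyt, A. A. Houck and A. Osborne, ``Gyrators for superconducting circuit design,'' arXiv:2610.22145. See also the comment by A. Parra-Rodriguez and I. L. Egusquiza, arXiv:2611.38732.
\bibitem{Bloch} A. Bloch, ``On methods for the construction of networks dual to non-planar networks,'' Proc. Phys. Soc. \textbf{58}, 677 (1946).
\bibitem{Whitney} H. Whitney, ``Non-separable and planar graphs,'' Trans. Amer. Math. Soc. \textbf{34}, 339 (1932).
\bibitem{SH} B. M. Smitham and A. A. Houck, ``Reciprocal lumped-element superconducting circuits: quantization, decomposition, and model extraction,'' arXiv:2412.06880.
\bibitem{Weinberg} L. Weinberg, ``Matroids, generalized networks, and electric network synthesis,'' J. Combin. Theory Ser. B \textbf{23}, 106 (1977).
\bibitem{Kron} A. van der Schaft, B. Besselink and A.-M. Huijzer, ``Kron reduction of nonlinear networks,'' arXiv:2403.00400.
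\bibitem{Chen} Y. Chen, ``Exact incompressibility and an approximation lower bound for three-terminal power-law networks,'' arXiv:2612.22878.
\bibitem{Duffin} R. J. Duffin, ``Nonlinear networks. IIa,'' Bull. Amer. Math. Soc. \textbf{53}, 963 (1947).
\bibitem{Minty} G. J. Minty, ``Monotone networks,'' Proc. R. Soc. Lond. A \textbf{257}, 194 (1960).
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970).
\bibitem{Schroder} K. Schr{\o}der, ``Negative conductors and network planarity,'' University of Washington (1993).
\bibitem{EP} P. Erd\H{o}s and L. P\'osa, ``On the maximal number of disjoint circuits of a graph,'' Publ. Math. Debrecen \textbf{9}, 3 (1962).
\bibitem{Szarek} S. J. Szarek, ``On the best constants in the Khinchin inequality,'' Studia Math. \textbf{58}, 197 (1976).
\bibitem{RockNet} R. T. Rockafellar, \emph{Network Flows and Monotropic Optimization} (Wiley, 1984).
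\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed. (Oxford University Press, 2011).
\bibitem{ONeil} T. O'Neil, ``A measure with a large set of tangent measures,'' Proc. Amer. Math. Soc. \textbf{123}, 2217 (1995).
\bibitem{Wolaver} D. H. Wolaver, ``Proof in graph theory of the `no gain' property of resistor networks,'' IEEE Trans. Circuit Theory \textbf{17}, 436 (1970).
\end{thebibliography}

\end{document}
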